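\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\BA}{{\mathbb A}} \nc{\BC}{{\mathbb C}} \nc{\BG}{{\mathbb G}}
\nc{\BN}{{\mathbb N}} \nc{\BZ}{{\mathbb Z}} \nc{\BQ}{{\mathbb Q}}
\nc{\CA}{{\mathcal A}} \nc{\CK}{{\mathcal K}} \nc{\CR}{{\mathcal R}}
\nc{\fa}{{\mathfrak a}} \nc{\fg}{{\mathfrak g}} \nc{\fl}{{\mathfrak l}}
\nc{\fn}{{\mathfrak n}} \nc{\fp}{{\mathfrak p}} \nc{\fq}{{\mathfrak q}}
\nc{\ft}{{\mathfrak t}} \nc{\fS}{{\mathfrak S}} \nc{\fZ}{{\mathfrak Z}}
\nc{\oZ}{{\mathring Z}} \nc{\ofZ}{{\mathring{\mathfrak Z}}}
\nc{\ug}{{\underline\gamma}} \nc{\bm}{{\mathbf m}} \nc{\bd}{{\mathbf d}}
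\nc{\sff}{{\mathsf f}} \nc{\sfr}{{\mathsf r}}
\nc{\IC}{\on{IC}} \nc{\gr}{\on{gr}} \nc{\ord}{\on{ord}} \nc{\ad}{\on{ad}}
\nc{\Sym}{\on{Sym}} \nc{\Spec}{\on{Spec}} \nc{\dv}{\on{div}}
\nc{\la}{\lambda} \nc{\al}{\alpha} \nc{\eps}{\epsilon}

\begin{document}

\title{The Schieder bialgebra in all cohomological degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkelberg, Krylov and Mirkovi\'c proved that the Schieder bialgebra of a reductive
group is $U(\fn^\vee)$. This bialgebra is the top degree part of the compactly supported
cohomology of the central fibers of open zastava spaces. We show that the whole cohomology
is the enveloping algebra of $\fn^\vee\otimes\BC[\eps]$, where $\eps^2=0$ and
$\deg\eps=-1$. The integral cohomology has no torsion, and we determine its lattice.
With coefficients in the intersection cohomology sheaf, the description over $\BC$ holds
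for every symmetrizable Borcherds-Kac-Moody algebra, in particular for the Coulomb branch
of any quiver, loops allowed. Its degree zero part for quivers without loops was
conjectured by the same authors. We also compute the intersection cohomology of the
open zastava spaces themselves.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{toy}
Let $\oZ^n$ be the variety of rational functions $p(z)/q(z)$ of degree $n>0$ vanishing at
infinity, and let $\pi\colon\oZ^n\to\BA^{(n)}$ take a function to its divisor of poles.
The fiber over $n\cdot0$ consists of the Laurent tails with a pole of order exactly $n$,
so it is $\BG_m\times\BA^{n-1}$. Its compactly supported cohomology has one class in
degree $2n$ and one in degree $2n-1$. As $n$ varies, the top classes are the divided powers
in a polynomial algebra $\BC[e]$. To account for the other classes one adjoins an odd
generator $\eps e$ of degree $-1$. We will see that this is the general pattern:
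the lower cohomology adds exactly one odd partner to each root vector.

\subsection{}
Let $G$ be a complex reductive group with simple coroots $\al_i,\ i\in I$. For
$\theta=\sum\theta_i\al_i\in\BN^I$ we put $|\theta|=\sum\theta_i$. The open zastava
$\oZ^\theta$ is the space of based maps of degree $\theta$ from $\mathbb P^1$ to the flag
variety. It projects to the configuration space $\BA^\theta=\prod\BA^{(\theta_i)}$.
The fiber $\ofZ^\theta$ over $\theta\cdot0$ is the intersection $S_\theta\cap T_0$ of two
opposite semiinfinite orbits in the affine Grassmannian, of dimension $|\theta|$.

Schieder~\cite{sch} made $\bigoplus_\theta H_c^{2|\theta|}(S_\theta\cap T_0)$ into a
bialgebra. The coproduct comes from factorization, as in~\cite{ffkm}, and the product
from a degeneration of $\oZ^\theta$ to
$\bigsqcup_{\beta+\gamma=\theta}\oZ^\beta\times\oZ^\gamma$.
Finkelberg, Krylov and Mirkovi\'c~\cite[\S\S4.4, 4.6]{fkm} identified this bialgebra with
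$U(\fn^\vee)$, where $\fn^\vee$ is the positive part of the dual Lie algebra $\fg^\vee$.
They also showed that integral cohomology gives the Kostant form $U(\fn^\vee)_\BZ$.

For a Lie algebra $\fn$, let $\fn[\eps]=\fn\oplus\eps\fn$ be the graded Lie superalgebra
with $\deg\eps=-1$ and $\eps^2=0$. Let $e_\al$ be a Chevalley basis of $\fn^\vee$, and let
$d_\al\in\{1,2,3\}$ be the squared length of $\al$ divided by that of a short coroot
of the same simple factor.

\begin{thm}\label{reductive}
Schieder's operations identify
$\bigoplus_\theta H_c^{2|\theta|+\bullet}(S_\theta\cap T_0,\BC)$ with the graded
bialgebra $U(\fn^\vee[\eps])$. The integral cohomology is torsion free, and it corresponds to
\[
U(\fn^\vee)_\BZ\otimes\Lambda_\BZ\Big(\bigoplus_{\al>0}\BZ\,d_\al\,\eps e_\al\Big).
\]
\end{thm}

\subsection{}
In~\cite[\S5.4]{fkm} it is conjectured that the top degree statement holds for any quiver
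without loops, with Coulomb branches in the role of zastava. We work in a larger generality.
Let $(c_{ij})_{i,j\in I}$ be an integer matrix such that
\[
c_{ii}\in\{2,0,-2,-4,\dots\},\qquad c_{ij}\le0\ \ (i\ne j),\qquad d_ic_{ij}=d_jc_{ji}
\]
for some positive integers $d_i$. Let $\fg=\fn_-\oplus\mathfrak h\oplus\fn$ be the associated
Borcherds-Kac-Moody algebra. Thus $\fn$ has generators $e_i$ and the Serre relations
$(\ad e_i)^{1-c_{ij}}e_j=0$, imposed for $i\ne j$ whenever $c_{ii}=2$ or $c_{ij}=0$.

In~\S\ref{definition} we define normal affine varieties $\pi\colon\oZ^\theta\to\BA^\theta$
of dimension $2|\theta|$. For the Cartan matrix of $\fg^\vee$ they are the open zastava
of $G$. For the matrix of a quiver they are the unframed Coulomb branches
of~\cite{bfn1,bfn2}. In general they are singular. Let $\IC$ be the perverse intersection
cohomology sheaf of $\oZ^\theta$, and set
\[
\ofZ^\theta:=\pi^{-1}(\theta\cdot0),\qquad
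\CA^k_\theta:=H^k_c(\ofZ^\theta,\IC|_{\ofZ^\theta}),\qquad
\CA:=\bigoplus_{k,\theta}\CA^k_\theta .
\]
If $\oZ^\theta$ is smooth, then $\CA^k_\theta=H_c^{2|\theta|+k}(\ofZ^\theta,\BC)$.
In~\S\ref{bialgebra} we extend Schieder's operations to $\CA$.

\begin{thm}\label{main}
There is an isomorphism of $\BZ\times\BN^I$-graded bialgebras $\CA\simeq U(\fn[\eps])$.
Its part of cohomological degree $0$ is
$\bigoplus_\theta H_c^{2|\theta|}(\ofZ^\theta,\BC)\simeq U(\fn)$.
\end{thm}

The second assertion contains the conjecture of~\cite{fkm}, see~\S\ref{quivers}.
The first one fails with constant coefficients, and both fail without symmetrizability,
see~\S\ref{examples}. Theorem~\ref{main} also leads to the cohomology of the total space.
Below, $\fn_-^*$ is the graded dual of the adjoint module.

\begin{thm}\label{total}
For all $m$ and $\theta$ we have
$H^m_c(\oZ^\theta,\IC)\simeq\bigoplus_{p+2q=m}H^p(\fn_-,\Sym^q\fn_-^*)_\theta$.
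\end{thm}

The proof in~\cite{fkm} rests on the geometric Satake equivalence. Our proof of
Theorem~\ref{main} uses a rigidity property instead. The two factors of
$\oZ^\beta\times\oZ^\gamma$ can be translated independently along $\BA^1$. Hence an
obstruction to the triviality of a deformation cannot be supported where all the points
collide, and elsewhere it vanishes by factorization. This provides the product with
$\IC$ coefficients, and it is the main step in showing that the $e_i$ generate $\CA^0$.
Artin vanishing then confines the primitive elements to degrees $0$ and $-1$,
and the torus action matches these two degrees.

\begin{rem}
(a) By Theorem~\ref{main},
\[
\sum_{k,\theta}\dim\CA^{-k}_\theta\,u^ke^\theta=
\prod_{\al>0}\Big(\frac{1+ue^\al}{1-e^\al}\Big)^{\dim\fn_\al}.
\]
At $u=-q^{-1}$ this is the Gindikin-Karpelevich product, with no correction factor.
Its relation to central fibers in finite and affine types, and the relation of the affine
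correction factor to $\IC$ stalks, are the subject of~\cite{bfk}.

(b) In finite type one should be able to extract Theorem~\ref{total} from the
equivalence of~\cite{ab}, applied to Wakimoto sheaves. We do not use this.

(c) Several ideas are borrowed. Definition~\ref{ring} is a residue description in the manner
of~\cite{gkv,kl}, and its leading terms are those of~\cite[\S6]{bfn1} and~\cite{nw}.
(For nonsymmetric matrices of infinite type we do not compare our varieties with those
of~\cite{nw}.) The argument of~\S\ref{generators} is modeled on the crystals
of~\cite{bfg} and the perfect bases of~\cite{bk}. For Chevalley generators acting on
cycles through divisors, as in~\S\ref{relations}, compare~\cite{bkk}.
\end{rem}

\subsection{}
In~\S\ref{two} we define $\oZ^\theta$ and show that $\CA^0$ is the ordinary top cohomology.
The bialgebra structure is constructed in~\S\ref{three}. We compute $\CA^0$ in~\S\ref{four},
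and prove Theorems~\ref{main} and~\ref{total} in~\S\ref{five}. In~\S\ref{six} we compare
our construction with those of~\cite{sch,fkm} and prove Theorem~\ref{reductive}.

\section{Zastava spaces of a Borcherds-Cartan matrix}\label{two}

\subsection{The coordinate ring}\label{definition}
Fix $\theta$. Let $J=\bigsqcup_iJ_i$ be a totally ordered set in which $J_i$ is an interval of
cardinality $\theta_i$. Let $\fS$ be the product of the symmetric groups of the $J_i$.
It permutes variables $w_a,y_a,\ a\in J$, and $\BC[\BA^\theta]=\BC[w]^\fS$.
For $a\in J_i$, $b\in J_j$ we write $d_a=d_i$ and $c_{ab}=c_{ij}$. A pair $a\ne b$ is
{\em mixed} if $i\ne j$, {\em real} if $i=j$ and $c_{ii}=2$, and {\em imaginary} otherwise.
For $\la\in\BZ^J$ put
\[
\kappa_{ab}(\la)=\begin{cases}\max(c_{ab}\la_a,c_{ba}\la_b)&\text{for mixed pairs},\\
-\frac12c_{ab}|\la_a-\la_b|&\text{otherwise},\end{cases}
\qquad r_\la=\prod_{a<b}(w_a-w_b)^{\kappa_{ab}(\la)}.
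\]
Let $\ord_{ab}$ be the order of vanishing along $w_a=w_b$.

\begin{defn}\label{ring}
The ring $R_\theta$ consists of the $\fS$-invariant Laurent polynomials
$f=\sum f_\la(w)y^\la$ with coefficients in $\BC[w,(w_a-w_b)^{-1}]_{a\ne b}$ such that

(a) $\ord_{ab}f_\la\ge\kappa_{ab}(\la)$ for all $\la$ and all mixed or imaginary pairs;

(b) for a real pair, $f$ has no pole along $w_a=w_b$ after the substitution
$y_a=y_b(1+(w_a-w_b)s)$.

We set $\oZ^\theta=\Spec R_\theta$.
\end{defn}

Each pair imposes one or two valuation inequalities, so $R_\theta$ is a normal domain.
The torus $T=\BG_m^I$ acts by scaling the $y_a$, and $\BG_a$ translates all the $w_a$.
For $\bd=(d_a)$ the element $F=r_\bd y^\bd$ is invertible, since $d_ic_{ij}=d_jc_{ji}$.
There is an involution $\iota$ taking $y_a$, $a\in J_i$, to
$y_a^{-1}\prod_{b\notin J_i}(w_a-w_b)^{-c_{ab}}$.

Flat base change commutes with invariants and finite intersections. So for
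$\theta=\theta'+\theta''$ the coordinates $(w,y)$ identify the pullbacks of $\oZ^\theta$ and
$\oZ^{\theta'}\times\oZ^{\theta''}$ to the locus
$(\BA^{\theta'}\times\BA^{\theta''})_{\on{disj}}$ of disjoint divisors.
This is the {\em factorization}.

A {\em twist} is a substitution $y_a\mapsto u_a(w)y_a$, where the $u_a$ are invertible
holomorphic functions near a point of $\BA^J$, permuted by its stabilizer in $\fS$.
It preserves (a) and (b), so it is an automorphism of a neighborhood of a fiber of $\pi$.
The twists $u_a^\tau$, $0\le\tau\le1$, connect it to the identity. Hence twists act trivially
on the cohomology of the fiber, with constant or $\IC$ coefficients.

\subsection{Leading terms}
We order $\BZ^J$ by the value of $\varrho(\la)=\sum_i\sum_{a<b\in J_i}(\la_a-\la_b)$,
breaking ties lexicographically. The leading exponent of a $T$-homogeneous element of
$R_\theta$ is then dominant, that is, nonincreasing on each $J_i$. For dominant $\la$ with
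stabilizer $\fS_\la$ put $L_\la=\BC[w]^{\fS_\la}r_\la y^\la$. We write $1_Q\in\BZ^J$ for the
indicator function of $Q\subset J$.

\begin{lem}\label{string}
Let $f\in R_\theta$, let $(a,b)$ be real, and suppose that $f_{\la+n(1_a-1_b)}=0$ for all $n>0$.
Then $\ord_{ab}f_\la\ge\la_b-\la_a$.
\end{lem}

\begin{proof}
Assume $f_\la\ne0$. The terms with exponents in $\la+\BZ(1_a-1_b)$ satisfy (b) on their own.
By symmetry, their sum is a monomial in $y$ times a polynomial in $y_a/y_b$ of degree
$N=\la_a-\la_b$ with top coefficient $f_\la$. After the substitution, the coefficient
of $s^N$ in this polynomial is $f_\la\cdot(w_a-w_b)^N$.
\end{proof}

For $Q\subset J_i$ put
$K(Q)=y^{1_Q}\prod_{a\in Q,\,b\in J_i\setminus Q}(w_a-w_b)^{-c_{ii}/2}$, and define
\[
M_{i,k}(\phi)=\sum_{Q\subset J_i,\ |Q|=k}\phi(Q)K(Q).
\]
Here $Q\mapsto\phi(Q)\in\BC[w]$ is any $\fS$-equivariant function. These elements lie in
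$R_\theta$. Indeed, (a) holds termwise, and the poles in (b) cancel between $Q$ and its
image under the transposition of $a$ and $b$.

\begin{prop}\label{basis}
For dominant $\la$ and $\phi\in\BC[w]^{\fS_\la}$ there is $b_{\la,\phi}\in R_\theta$ with leading
term $\phi r_\la y^\la$ whose exponents lie in the convex hull of $\fS\la$.
When $\phi$ runs through a basis over $\BC[\BA^\theta]$, these elements form a basis of
$R_\theta$ over $\BC[\BA^\theta]$.
\end{prop}

\begin{proof}
Multiplying by a power of $F$, we may assume $\la\ge0$. For $k\ge1$ let
$P_{i,k}=\{a\in J_i:\la_a\ge k\}$. Division of monic polynomials shows that
$\BC[w]^{\fS_\la}$ is generated by the invariants of the stabilizers of the $P_{i,k}$.
So we may assume $\phi=\prod\phi_{i,k}(P_{i,k})$. For $i\ne j$, let $o_{ij}(k,l)$ be the length of
the intersection of the intervals $|c_{ij}|\cdot[k-1,k]$ and $|c_{ji}|\cdot[l-1,l]$. Consider
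\[
f=\sum\Xi\cdot\prod_{i,k}\phi_{i,k}(Q_{i,k})K(Q_{i,k}),\qquad
\Xi=\prod_{i<j}\prod_{k,l}\prod_{a\in Q_{i,k},\,b\in Q_{j,l}}(w_a-w_b)^{-o_{ij}(k,l)},
\]
where the sum is over all families $Q_{i,k}\subset J_i$ with $|Q_{i,k}|=|P_{i,k}|$.
The exponent $\mu=\sum1_{Q_{i,k}}$ of a term lies in the convex hull of $\fS\la$, and equals
$\la$ only for $Q=P$.

For a mixed pair, $-\ord_{ab}\Xi$ is the measure of the intersection of two sets of measures
$|c_{ab}|\mu_a$ and $|c_{ba}|\mu_b$. Hence $\ord_{ab}\Xi\ge\kappa_{ab}(\mu)$, with equality
for $Q=P$. For the other pairs, multiply $f$ by a high power of
$\prod_{\text{mixed}}(w_a-w_b)$. Each factor of $\Xi$ becomes a polynomial that is symmetric
separately in $Q_{i,k}$, $Q_{j,l}$ and their complements. So the result is a polynomial in
elements $M_{i,n}(\psi)$, and $f$ satisfies the conditions for real and imaginary pairs.
We take $b_{\la,\phi}=\pm f$.

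By (a) and Lemma~\ref{string}, the leading term of any homogeneous element of $R_\theta$ lies in
some $L_\la$. Only finitely many dominant exponents of a given $T$-weight precede $\la$,
so the last assertion follows by subtracting leading terms.
\end{proof}

The hyperplanes $\la_a=0$ and $\la_a/d_a=\la_b/d_b$ cut the dominant chamber into closed
{\em cones}, on which all $\kappa_{ab}$ are linear. Therefore
\begin{equation}\label{cones}
L_\la L_\mu=L_{\la+\mu}\quad\text{if $\la$ and $\mu$ lie in one cone}.
\end{equation}
By Gordan's lemma, $\gr R_\theta:=\bigoplus L_\la$ is finitely generated, and hence so is
$R_\theta$. The morphism $\pi$ is flat, with fibers of pure dimension $|\theta|$.

\subsection{Poisson subvarieties}
Consider the rational symplectic form
\[
\omega=\sum_ad_a\,dw_a\wedge d\log y_a+
\sum_{a<b\ \text{mixed}}d_ac_{ab}\,dw_a\wedge d\log(w_a-w_b).
\]
We check that its Poisson bracket preserves $R_\theta$. Put $x=w_a-w_b$. For a mixed pair,
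(a) means regularity along $x=0$ in two coordinate systems: one replaces $y_a$ by
$y_ax^{c_{ab}}$, and the other replaces $y_b$ by $y_bx^{c_{ba}}$. Either replacement absorbs the
polar term of $\omega$. For an imaginary pair, the two systems replace $(y_a,y_b)$ by
$(y_ax^{\pm c_{ab}/2},y_bx^{\mp c_{ab}/2})$, which does not change the formula for $\omega$.
For a real pair, invariant functions satisfying (b) are functions of
$w_a+w_b$, $x^2$, $y_ay_b$, $\sigma=x^{-1}\log(y_a/y_b)$ and the remaining variables, and
$dx\wedge d\log(y_a/y_b)=\frac12d(x^2)\wedge d\sigma$. In all cases $\omega$ is regular and
nondegenerate at the generic point of the divisor, as required.

\begin{prop}\label{half}
If the ideal $\fp$ of a closed subvariety $V\subset\oZ^\theta$ is Poisson, then
$\dim(V\cap\ofZ^\theta)\le\frac12\dim V$.
\end{prop}

\begin{proof}
The action of $T$ is Hamiltonian, so $\fp$ is $T$-homogeneous. The bracket is homogeneous for
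the grading by exponents. Hence $\gr R_\theta$ is a Poisson algebra, and the leading terms of
$\fp$ span a Poisson ideal $\gr\fp$. A minimal prime $\fq$ over $\gr\fp$ is graded and Poisson.
Homogeneous elements that are algebraically independent modulo $\fq$ lift to elements independent
modulo $\fp$. Thus $\dim(\gr R_\theta/\fq)\le\dim V$.

Let $g_1,\dots,g_k\notin\fq$ be homogeneous, with linearly independent exponents
$\mu_1,\dots,\mu_k$. The linear forms $f_l=\sum_a\mu_{l,a}w_a$ are invariant under the stabilizer
of $\sum\mu_l$, so they lie in $\gr R_\theta[(g_1\cdots g_k)^{-1}]$. We have $\{f_l,f_m\}=0$, and
$\{f_l,g_m\}/g_m=\pm\sum_a\mu_{l,a}\mu_{m,a}/d_a$ is a nondegenerate Gram matrix.
So the $f_l,g_l$ are algebraically independent modulo $\fq$, and $2k\le\dim V$.

It follows that the set $\Sigma$ of exponents of $\gr R_\theta/\gr\fp$ lies in finitely many
affine subspaces of dimension at most $\frac12\dim V$. Filter the algebra $R_\theta$ by the value of
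$\|\la\|=\varrho(\la)+\sum_i|\sum_{a\in J_i}\la_a|$ on leading exponents. Modulo $\fp$, the $N$-th
step is spanned by the $b_{\la,\phi}$ with $\la\in\Sigma$ and $\|\la\|\le N$. Each $L_\la$ has rank
at most $|\fS|$ over $\BC[\BA^\theta]$. So $\BC[V\cap\ofZ^\theta]$ has growth
$O(N^{\dim V/2})$.
\end{proof}

\begin{cor}\label{top}
We have $\CA^k=0$ for $k>0$, and the canonical morphism $\BC[2|\theta|]\to\IC$ induces an
isomorphism $H_c^{2|\theta|}(\ofZ^\theta,\BC)\simeq\CA^0_\theta$.
\end{cor}

\begin{proof}
Let $V$ be the singular locus of $\oZ^\theta$, and let $V_j$ be the closure of the support of
$\mathcal H^{-j}(\IC)|_V$. Then $\dim V_j<j$. These subvarieties are preserved by local flows of
vector fields, so Proposition~\ref{half} applies to them. It gives
$\dim(V\cap\ofZ^\theta)<|\theta|$ and $H^{\ge0}_c(V\cap\ofZ^\theta,\IC)=0$. It remains to show that
the connecting map
\[
H_c^{-1}(V\cap\ofZ^\theta,\IC)\to H_c^{2|\theta|}(\ofZ^\theta\setminus V,\BC)
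\]
is zero. As $\IC$ is pure of weight $2|\theta|$, the source has weights less than
$2|\theta|$ (see~\cite{bbd,sa}). The target is pure of weight $2|\theta|$.
\end{proof}

\section{The interpolation families}\label{three}

\subsection{Construction}
Let $\ug=(\gamma_1,\dots,\gamma_{s+1})$ be a sequence in $\BN^I$ with sum $\theta$.
Cutting each $J_i$ into consecutive intervals, we divide $J$ into blocks $P_1,\dots,P_{s+1}$ with
$|P_k\cap J_i|=\gamma_{k,i}$. Put $\nu_k(\la)=\sum_{l>k}\sum_{a\in P_l}\la_a$. Take parameters
$t=(t_1,\dots,t_s)$, and define new coordinates $y'$ by
\begin{equation}\label{primed}
y'^{\,\la}=t^{-\nu(\la)}y^\la\prod_{k<l}\prod_{a\in P_k,\,b\in P_l}(w_b-w_a)^{\ell_{ab}(\la)}.
\end{equation}
Here $\ell_{ab}(\la)=c_{ba}\la_b$ for mixed pairs, and
$\ell_{ab}(\la)=\frac12c_{ab}(\la_b-\la_a)$ otherwise. This linear form agrees with $\kappa_{ab}$ where
$\la_a/d_a\ge\la_b/d_b$. Set
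\[
\CR_\ug=R_\theta[t^{\pm1}]\cap\BC(w)[y'^{\pm1}][t].
\]
On an $\fS$-orbit, $\nu_k$ is minimal at the dominant element. So the elements
$\tilde b_{\la,\phi}=t^{-\nu(\la)}b_{\la,\phi}$ form a basis of $\CR_\ug$ over $\BC[\BA^\theta][t]$,
and $\CR_\ug$ is finitely generated by~\eqref{cones}.

For $\beta\le\theta$ let $g_\beta=b_{\la,1}$, where $\la$ equals $\bd$ on the first $\beta_i$
elements of each $J_i$ and vanishes elsewhere. For instance,
$g_{n\al_i}=\pm M_{i,n}(1)^{d_i}$. We define $Y_\ug\subset\Spec\CR_\ug$ by inverting all
$\tilde g_{\gamma_1+\dots+\gamma_k}$. It is flat over $\BA^s$, and over $\BG_m^s$ it is open in
$\oZ^\theta\times\BG_m^s$.

\begin{lem}\label{special}
The coordinates $(w,y')$ identify the fiber of $Y_\ug$ over $t=0$ with $\prod_k\oZ^{\gamma_k}$.
\end{lem}

\begin{proof}
Setting $t=0$ in $\tilde b_{\la,\phi}$ retains the terms $f_\mu y^\mu$ with $\nu(\mu)=\nu(\la)$.
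Let $a$ lie in an earlier block than $b$. For these terms $\ord_{ab}f_\mu\ge\ell_{ab}(\mu)$, by
Lemma~\ref{string} for real pairs and by $\kappa_{ab}\ge\ell_{ab}$ for the others. So there are no
poles between different blocks in the coordinates $y'$. The conditions for pairs within a block are
homogeneous with respect to $\nu$, and are insensitive to twists. We obtain a homomorphism
$\CR_\ug/(t)\to\bigotimes R_{\gamma_k}$. It is injective, since leading terms are retained.

It takes $\tilde g_{\gamma_1+\dots+\gamma_k}$, up to sign, to the product of the units $F$ of the first
$k$ factors. Expand an element of $\bigotimes R_{\gamma_k}$ by Proposition~\ref{basis}, and multiply it
by a high power of the product of the $\tilde g$'s. Then all blockwise dominant exponents $\mu$ that can
occur in the subtraction of leading terms satisfy $\mu_a/d_a>\mu_b/d_b$ for $a$ in an earlier block
than $b$. For such $\mu$ the images of the $\tilde b_{\mu,\phi}$ supply every leading term.
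This proves surjectivity after localization.
\end{proof}

We will use the following consequence of the fibral criterion of flatness.

\smallskip\noindent
$(*)$ {\em A birational morphism of varieties flat over $\BA^s$ that is \'etale on the special fibers
is an open embedding near the special fiber of the source.}

\begin{lem}\label{compat}
\textup{(a)} Over $(\BA^{\theta'}\times\BA^{\theta''})_{\on{disj}}$, the special fiber of $Y_\ug$ is a
disjoint union indexed by the decompositions $\ug=\ug'+\ug''$ with sums $\theta',\theta''$. Near
each piece, $Y_\ug$ agrees with $Y_{\ug'}\times_{\BA^s}Y_{\ug''}$. On the special fiber this is
the factorization, up to a twist.

\textup{(b)} Over $t_2\ne0$, the family $Y_{\gamma_1,\gamma_2,\gamma_3}$ is open in
$Y_{\gamma_1,\gamma_2+\gamma_3}\times\BG_m$. Its restriction to $t_1=0$ agrees with
$\oZ^{\gamma_1}\times Y_{\gamma_2,\gamma_3}$ near the special fiber. The same holds for the other
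bracketing, with $t_1$ and $t_2$ interchanged.
\end{lem}

\begin{proof}
(a) By triangularity of the bases, $\CR_{\ug'}\otimes_{\BC[t]}\CR_{\ug''}$ consists of all elements of
$(R_{\theta'}\otimes R_{\theta''})[t^{\pm1}]$ that are polynomial in $t$ in the coordinates $y'$.
Over the disjoint locus it therefore contains $\CR_\ug$. Apply Lemma~\ref{special} and $(*)$.

(b) The first assertion follows from the definition. It shows that setting $t_1=0$ maps
$\CR_{\gamma_1,\gamma_2,\gamma_3}$ to $R_{\gamma_1}\otimes\CR_{\gamma_2,\gamma_3}$.
The substitutions~\eqref{primed} compose, so this is the identity on special fibers, and $(*)$ applies.
\end{proof}

\subsection{Rigidity}
Let $H\to B\times\BA^s$ be a morphism of affine schemes of finite type, and let $H_0$ be the fiber
over $t=0$. We call $H$ {\em constant} at a point if near it there are derivations $D_k$ over $B$ with
$D_kt_l=\delta_{kl}$. This condition is open, \'etale local, and stable under fiber products over
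$\BA^s$. Near such a point the flows of the $D_k$ identify $H$ analytically, over $B\times\BA^s$,
with the product of a fiber and a polydisc.

\begin{lem}\label{rigid}
Suppose that $\BG_a$ acts compatibly on $H_0$ and $B$, and that a function $x$ on $H_0$ satisfies
$x(c\cdot p)=x(p)+c$. If $H$ is constant at the points of $H_0$ with $x\ne0$, then it is constant at all
points of $H_0$.
\end{lem}

\begin{proof}
Put $A=\BC[H]$, $\ft=(t_1,\dots,t_s)$ and $A_n=A/\ft^nA$. Let $T^1$ be the finitely generated
$A_1$-module classifying square zero extensions of $A_1$ by $A_1$ over $B$. The associated
subvarieties of $A_1$ and $T^1$ are $\BG_a$-stable. So $x$ is a nonzerodivisor on both modules.

Over $x\ne0$, Taylor's formula identifies the $\ft$-adic completion with $A_1[x^{-1}][[t]]$.
Hence the surjection $A_1\otimes\ft^n/\ft^{n+1}\to\ft^nA/\ft^{n+1}A$ is injective after inverting $x$,
and so is injective. The obstruction to lifting a section $A_1\to A_n$ over $B$ to $A_{n+1}$ then lies in
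$T^1\otimes\ft^n/\ft^{n+1}$. In a trivial deformation every section is the exponential of a derivation,
and therefore lifts. So the obstruction vanishes after inverting $x$, and hence vanishes.

Thus $\widehat A\simeq A_1[[t]]$ over $B$. The derivations $\partial/\partial t_k$ give elements of
$\on{Der}_B(A,\widehat A)=\on{Der}_B(A)\otimes_A\widehat A$. Therefore the map
$\on{Der}_B(A)\to A^s$, $D\mapsto(Dt_l)$, is surjective along $H_0$.
\end{proof}

\begin{prop}\label{trivial}
The family $Y_\ug\to\BA^s$ is constant at every point of its special fiber.
\end{prop}

\begin{proof}
We use induction on $|\theta|$. If at most one block is nonempty, the family is a product.
Otherwise let $\BG_a$ translate the $w_a$ of one nonempty block, and let $x$ be their mean minus the mean
of the other $w_a$. Where $x\ne0$, the $w_a$ are not all equal. There the family is constant by
Lemma~\ref{compat}(a) and induction. Apply Lemma~\ref{rigid} with $B$ a point.
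\end{proof}

\subsection{The bialgebra}\label{bialgebra}
Consider the graded sheaf $\CK_\theta=\bigoplus_kR^k\pi_!\IC$ on $\BA^\theta$. Factorization and
translations identify its stalk at $\sum\beta_lx_l$, for distinct $x_l$, with
$\bigotimes\CA_{\beta_l}$. This identification is locally constant in $(x_l)$.
The {\em coproduct} $\Delta_{\beta,\gamma}\colon\CA_{\beta+\gamma}\to\CA_\beta\otimes\CA_\gamma$ is the
cospecialization from $\theta\cdot0$ to a nearby point $\beta x_1+\gamma x_2$. Cospecialization is
transitive and configuration spaces of a disc are connected. So $\Delta$ is coassociative, and
cocommutative in the graded sense.

By Proposition~\ref{trivial}, the sheaf $\IC_{Y_{\beta,\gamma}}[-1]$ restricts to the $\IC$ sheaf
on each fiber over $\BA^1$. Take the cohomology sheaves of its $!$-direct image to
$\BA^\theta\times\BA^1$. Cospecialization in $t$, followed by extension by zero from the general
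fiber to $\oZ^\theta$, gives a morphism of sheaves
\begin{equation}\label{sheafproduct}
\on{add}_*(\CK_\beta\boxtimes\CK_\gamma)\to\CK_{\beta+\gamma},\qquad
\on{add}\colon\BA^\beta\times\BA^\gamma\to\BA^{\beta+\gamma}.
\end{equation}
The {\em product} $\bm_{\beta,\gamma}$ is its stalk at the origin.

\begin{prop}\label{hopf}
These operations make $\CA$ a graded cocommutative bialgebra. Hence $\CA=U(\fa)$, where
$\fa=\bigoplus_{k\le0}\fa^k$ is the Lie superalgebra of primitive elements.
\end{prop}

\begin{proof}
By Lemma~\ref{compat}(a) and the K\"unneth formula, the stalk of~\eqref{sheafproduct} at a divisor
supported at $n$ points is the product of $\CA^{\otimes n}$. A morphism of sheaves commutes with
cospecialization, so $\Delta$ is multiplicative.

For associativity, replace $Y_{\gamma_1,\gamma_2,\gamma_3}$ by the open subset where it is constant.
Cospecialize $u_1\otimes u_2\otimes u_3$ from $t=0$ to small $t$ with $t_1t_2\ne0$. The resulting element
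of $\CA_\theta$ is locally constant in $t$, hence constant. By Lemma~\ref{compat}(b) it equals
$u_1(u_2u_3)$ near one axis and $(u_1u_2)u_3$ near the other. The last assertion is the
Milnor-Moore theorem.
\end{proof}

\subsection{A family containing all the products}\label{global}
Let $Y^\theta$ be the spectrum of
\[
\CR^\theta=R_\theta[t^{\pm1}]\cap\BC(w)[t,y_a,t/y_a]_{a\in J}
=\bigcap_{\beta+\gamma=\theta}\CR_{\beta,\gamma}.
\]
This ring has the basis $t^{n(\la)}b_{\la,\phi}$ over $\BC[\BA^\theta][t]$, where
$n(\la)=\sum\max(-\la_a,0)$. It is finitely generated by~\eqref{cones}. Giving $t^ky^\la$ the bidegree
$(k+\sum\la_a,\,k)$ makes it $\BN^2$-graded, with degree zero part $\BC[\BA^\theta]$.
For $\theta=\beta+\gamma$ put $g^-_\beta=t^{\sum d_i\gamma_i}g_\beta/F$ and $\Psi_\beta=g_\beta g^-_\beta$.
Both $g_\beta$ and $g_\beta^-$ lie in $\CR^\theta$.

\begin{lem}\label{charts}
The open subset $\{\Psi_\beta\ne0\}\subset Y^\theta$ is $Y_{\beta,\gamma}$. In the fiber of $Y^\theta$
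over $(\theta\cdot0,0)$, the complement of these open subsets has dimension less than $|\theta|$.
\end{lem}

\begin{proof}
The exponents $\mu$ of $g_\beta$ satisfy $0\le\mu\le\bd$ and $\sum_{a\in J_i}\mu_a=d_i\beta_i$.
So in $\CR_{\beta',\gamma'}$ the element $g_\beta$ is divisible by $t$ unless $\beta\le\beta'$, and
$g^-_\beta$ is divisible by $t$ unless $\beta'\le\beta$. Hence a power of $\Psi_\beta$ moves any element of
$\CR_{\beta,\gamma}$ into $\CR^\theta$. Since $g_\beta^-/g_\beta$ is a unit of $\CR_{\beta,\gamma}$,
the first assertion follows.

The leading exponent of $\Psi_\beta$ is $\bd$ on $P_1$ and $-\bd$ on $P_2$. By~\eqref{cones}, any leading
term with $|\la_a|>d_a$ for all $a$ is that of a multiple of some $\Psi_\beta$. So the coordinate ring of
the complement is spanned by the basis elements with $|\la_a|\le d_a$ for some $a$. There are
$O(N^{|\theta|-1})$ of them in total degree at most $N$.
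\end{proof}

\section{The top cohomology}\label{four}

By Corollary~\ref{top}, the dual of $\CA^0_\theta$ has a basis of classes $[C]$ of irreducible components
of $\ofZ^\theta$. Let $e_i$ be dual to the class of $\ofZ^{\al_i}=\BG_m$. Let $\widetilde C$ be the closure of
$C\times\BG_m$ in $Y^\theta$. The transpose of cospecialization is specialization of cycles. So
$\bm^*_{\beta,\gamma}[C]$ is the effective cycle cut out by $t$ on $\widetilde C\cap Y_{\beta,\gamma}$.
By Lemma~\ref{charts}, every component of $\widetilde C\cap\{t=0\}$ is the closure of a
component $D\times D'$ of one of these cycles. We say that it has {\em type} $\beta$.

\subsection{Generators}\label{generators}
Let $\varepsilon_i(C)$ be the largest $k$ such that some $M_{i,k}(\phi)$ is nonzero on $C$.
On the special fiber of $Y_{\beta,\gamma}$, only the terms with $Q\subset P_1$ survive in $M_{i,k}(\phi)$.
By~\eqref{primed}, the restrictions generate the same $\BC[\BA^\beta\times\BA^\gamma]$-module as the
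functions $M_{i,k}$ of the first factor. In particular $\varepsilon_i(D)\le\varepsilon_i(C)$ for $D\times D'$
as above.

\begin{lem}\label{nonzero}
\textup{(a)} If $\theta\ne0$, then $\varepsilon_i(C)>0$ for some $i$.

\textup{(b)} The cycle $\bm^*_{n\al_i,\theta-n\al_i}[C]$ is zero for $n>\varepsilon_i(C)$ and nonzero for
$n=\varepsilon_i(C)$.
\end{lem}

\begin{proof}
We use induction on $|\theta|$, the case $|\theta|\le1$ being clear. The divisor $t=0$ on $\widetilde C$ has
one component $E_+$ of type $\theta$ and one component $E_-$ of type $0$. Functions of positive second
degree vanish on $E_+$, and those of positive first degree vanish on $E_-$. So $E_+\cap E_-$ is the vertex
of the cone $\widetilde C$. The product of $\Psi_\theta=\pm F$ and $\Psi_0$ is a power of $t$ up to sign.
Hence the zero locus of $\Psi_\theta$ on $\widetilde C$ is a union of components of $t=0$ other than $E_+$,
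and likewise for $\Psi_0$ and $E_-$.

(a) The common zero locus of $\Psi_\theta$ and $\Psi_0$ on $\widetilde C$ contains the vertex, so it has
dimension at least $|\theta|-1>0$. Thus there is a component $D\times D'$ of type $\beta\ne0,\theta$.
Apply the induction hypothesis to $D$.

(b) For $n>\varepsilon_i(C)$ the function $g_{n\al_i}$ vanishes on $C$, so the cycle is zero. Let
$n=\varepsilon_i(C)$. We may assume $n>0$ and $\theta\notin\BN\al_i$. Choose a point of $E_+$ where some
$M=M_{i,n}(\phi)$ is nonzero, and use $T$ to scale the $y_a$, $a\notin J_i$, to zero. The limit $p\in E_+$
exists, because functions of second degree zero have nonnegative exponents. We have $M(p)\ne0$ and $F(p)=0$.
So $p$ lies on the closure of a component $D\times D'$ of type $\beta\ne\theta$, and
$\varepsilon_i(D)=n$. By induction $\bm^*_{n\al_i,\beta-n\al_i}[D]\ne0$. The claim follows from
associativity, as all the cycles are effective.
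\end{proof}

\begin{lem}\label{disjoint}
The cycles $\bm^*_{n\al_i,\theta-n\al_i}[C]$, for distinct $C$ with $\varepsilon_i(C)=n$, have no common
components.
\end{lem}

\begin{proof}
Put $\gamma=\theta-n\al_i$, $B=\BA^{n\al_i}\times\BA^\gamma$ and $M_k=M_{i,k}$. The functions
$t^{n-k}M_k(\phi)$ are regular on $Y_{n\al_i,\gamma}$. Let $H$ be the closed subscheme defined by
those with $k>n$. At $t=0$ they retain the terms with $Q\supset P_1$. By~\eqref{primed},
\[
H_0=\oZ^{n\al_i}\times\{M_k(\phi)=0\text{ for all }k>0\text{ and all }\phi\}
\subset\oZ^{n\al_i}\times\oZ^\gamma
\]
as schemes. This is stable under translations of the first factor.

The element $M_n(\phi)M_n(\psi)-M_n(\phi\psi)M_n(1)$ has no term with exponent $2\cdot1_{P_1}$.
By~\eqref{cones} it is a sum of products $M_{n+k}M_{n-k}$ with $k>0$, so it vanishes on $H$.
Hence $\phi(P_1)\mapsto M_n(\phi)/M_n(1)$ is a homomorphism $\BC[B]\to\BC[H]$. The morphism $H\to B$ lifts
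$H\to\BA^\theta$, and on $H_0$ it is the natural projection.

Under factorization, the module of the $M_k(\phi)$ becomes the sum over $k'+k''=k$ of the tensor
products of the modules of the $M_{k'}$ and the $M_{k''}$. On the piece of Lemma~\ref{compat}(a) given by
$n=n'+n''$, the functions $M_{n'}(1)$ and $M_{n''}(1)$ are invertible. So there the ideal of $H$ is the sum of
the corresponding ideals of the two factors, that is, $H=H'\times_{\BA^1}H''$. Only the summand $(n',n'')$ of
$M_n(\phi)$ survives on $H$. Hence $H\to B$ is the product map to $B'\times B''$ followed by the addition map,
which is \'etale on the disjoint locus.

The induction of Proposition~\ref{trivial} now applies to $H$ over $B$, starting from the product
families with $n=0$ or $\gamma=0$. It shows that $H$ is constant along $H_0$. Therefore the fiber of $H$ over
$0\in B$ is locally the product of its special fiber and a disc. In particular, each component of
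that special fiber lies on only one irreducible component of the fiber of $H$ over $0\in B$.
If $\varepsilon_i(C)=n$, then $\widetilde C\cap Y_{n\al_i,\gamma}$ is such an irreducible component,
for dimension reasons.
\end{proof}

\begin{prop}\label{generation}
The algebra $\CA^0$ is generated by the $e_i$. If $\varepsilon_i(C)>0$ for a fixed $i$ and all components $C$ of
$\ofZ^\theta$, then $\CA^0_\theta=e_i\CA^0_{\theta-\al_i}$.
\end{prop}

\begin{proof}
The fiber $\ofZ^{n\al_i}$ is irreducible. For $c_{ii}=2$ it is the fiber of~\S\ref{toy}
(see~\S\ref{groups}). For $c_{ii}\le0$, the variety $\oZ^{n\al_i}$ is the quotient by $\fS$ of
$\Spec\bigoplus_{\la\in\BZ^J}\BC[w]r_\la y^\la$. The fiber of the latter over $w=0$ is a torus if $c_{ii}=0$.
Otherwise it is a union of toric varieties indexed by the Weyl chambers, which $\fS$ permutes transitively.
Since $e_i$ is primitive, its powers are nonzero, and $\CA^0_{n\al_i}=\BC e_i^n$.

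Let $c\ne0$ be a linear combination of components of $\ofZ^\theta$, $\theta\ne0$. By Lemma~\ref{nonzero}(a)
there is $i$ such that the maximum $n$ of $\varepsilon_i$ on the support of $c$ is positive. Then
$\bm^*_{n\al_i,\theta-n\al_i}c\ne0$ by Lemmas~\ref{nonzero}(b) and~\ref{disjoint}. So $c$ does not annihilate
$e_i\CA^0_{\theta-\al_i}$. Both assertions follow.
\end{proof}

\subsection{Relations}\label{relations}
Let $\tilde\fg$ be generated by $\mathfrak h,e_i,f_i$ subject to the Chevalley relations only, with
$[e_i,f_j]=\delta_{ij}h_i$ and $\langle h_i,\al_j\rangle=c_{ij}$. Its positive part $\tilde\fn$ is free.
By the theorem of Gabber-Kac and Borcherds~\cite[Theorem~9.11, \S11.13]{kac}, the largest ideal of $\tilde\fg$
contained in $\tilde\fn$ is the ideal $\mathfrak r$ generated by the Serre elements.
Let $\mathfrak j$ be the kernel of the surjection $\tilde\fn\to\fa^0$.

Consider the line $L=\{\theta\cdot0+\al_i\cdot x\}\subset\BA^{\theta+\al_i}$. By factorization,
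$\pi^{-1}(L\setminus0)=\ofZ^\theta\times\BG_m^2$, where $(x,y)\in\BG_m^2$ are the coordinates of the
moving point. Put
\[
\eta=y\,x^{\langle h_i,\theta\rangle-c_{ii}\theta_i/2}.
\]
For a component $C$ of $\ofZ^\theta$, let $\widehat C$ be the closure of $C\times\BG_m^2$ in $\pi^{-1}(L)$.
The divisors of $x$ and $\eta$ on $\widehat C$ are combinations of components of $\ofZ^{\theta+\al_i}$.
Let $\sfr_i,\sff_i\colon\CA^0_{\theta+\al_i}\to\CA^0_\theta$ be the transposes of $[C]\mapsto\dv x$ and
$[C]\mapsto\dv\eta$. We have $\Delta_{\theta,\al_i}u=\sfr_i(u)\otimes e_i$, so $\sfr_i$ is the derivation with
$\sfr_ie_j=\delta_{ij}$. Also $\sff_ie_j=0$.

\begin{lem}\label{leibniz}
For $u\in\CA^0_\beta$ and $v\in\CA^0_\gamma$ we have
$\sff_i(uv)=\sff_i(u)v+u\sff_i(v)+\langle h_i,\gamma\rangle\sfr_i(u)v$.
\end{lem}

\begin{proof}
Let $\beta+\gamma=\theta+\al_i$, and let $V$ be the closure of $\widehat C\times\BG_m$ in $Y_{\beta,\gamma}$.
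The locus $t=x=0$ has codimension at least two in $V$. So the divisor of $t$ can be computed over $x\ne0$.
By Lemma~\ref{compat}(a) it has two parts, according to the factor that contains the moving point.
They are obtained from $\bm^*_{\beta-\al_i,\gamma}[C]$ and $\bm^*_{\beta,\gamma-\al_i}[C]$ by replacing each
$D\times D'$ with $\widehat D\times D'$ and $D\times\widehat{D'}$ respectively.
Let $\eta_1,\eta_2$ be the functions $\eta$ of the two factors. By~\eqref{primed},
\[
\eta=\pm\eta_1x^{\langle h_i,\gamma\rangle}\ \text{ on the first part},\qquad
\eta/t=\pm\eta_2\ \text{ on the second part}.
\]
The divisors of the tame symbols of $\{\eta,t\}$ add up to zero~\cite[\S3]{ro}. This means that the
specialization of $\dv\eta$ is the divisor of $\eta$ on the first part plus the divisor of $\eta/t$ on the second.
Pairing with $u\otimes v$ gives the formula.
\end{proof}

\begin{prop}\label{degzero}
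We have $\fa^0=\fn$, and $\sff_i$ acts on $\fn=\fg/(\fn_-\oplus\mathfrak h)$ as $-\ad f_i$.
\end{prop}

\begin{proof}
For $u\in U(\tilde\fn)$ write $[u,f_i]=\tilde\sff_i(u)+\tilde\sfr_i(u)h_i$. The operators $\tilde\sff_i$ and
$\tilde\sfr_i$ have the same values on generators, and obey the same product rules, as $\sff_i$ and $\sfr_i$.
So they lift these operators. For $u\in\mathfrak j$ we have $\tilde\sfr_i(u)=0$, and hence
$[u,f_i]\in\mathfrak j$. Thus $\mathfrak j$ is an ideal of $\tilde\fg$, and $\mathfrak j\subset\mathfrak r$.

Let $\theta=(m+1)\al_i+\al_j$, $m=-c_{ij}$, be the degree of a Serre element. This element spans
$\mathfrak r_\theta$, and $\mathfrak r$ vanishes in smaller degrees. So it suffices to prove that
$\dim\CA^0_\theta<\dim U(\tilde\fn)_\theta=m+2$. For $m=0$ we have $\ofZ^\theta=\BG_m^2$, and this is clear.

Let $c_{ii}=2$ and $J_j=\{b\}$. Let $p(z)$ be the polynomial of degree at most $m$ with $p(w_a)=y_a$ for
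$a\in J_i$. By Lagrange's formula its coefficients have the form $M_{i,1}(\phi)$. We have
$p\cdot\iota(p)\equiv(z-w_b)^m$ modulo $\prod_{a\in J_i}(z-w_a)$. On $\ofZ^\theta$ this reads
$p\cdot\iota(p)\equiv z^m$ modulo $z^{m+1}$, so $p\ne0$ at every point. By Proposition~\ref{generation},
$\dim\CA^0_\theta\le\dim\CA^0_{\theta-\al_i}\le m+1$.
\end{proof}

\section{The lower cohomology}\label{five}

\subsection{Primitive elements}
A primitive element of $\CA_\beta$ is a germ of a section of $\CK_\beta$ supported on the main diagonal
$\BA^1\subset\BA^\beta$. So $\CK=\bigoplus\CK_\beta$ has a subsheaf
$\mathcal P=\bigoplus_\beta\fa_\beta\otimes\BC_{\BA^1}$. Graded sheaves on $\bigsqcup\BA^\theta$ form a
symmetric monoidal category under $\on{add}_*(-\boxtimes-)$, and~\eqref{sheafproduct} gives a symmetrization map
$\Sym\mathcal P\to\CK$. On stalks it is a tensor power of the Poincar\'e-Birkhoff-Witt isomorphism
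$\Sym\fa\to U(\fa)$. So it is an isomorphism. By the K\"unneth formula, the Leray spectral sequence of $\pi$ has
no odd columns and takes the form
\begin{equation}\label{leray}
E_2^{2k,q}=(\Sym^k\fa)^q_\theta\ \Longrightarrow\ H_c^{2k+q}(\oZ^\theta,\IC).
\end{equation}

\begin{lem}\label{artin}
We have $\fa^q=0$ for $q\le-2$.
\end{lem}

\begin{proof}
For $\theta\ne0$, translations split $\oZ^\theta$ as the product of $\BA^1$ and an affine variety.
By Artin vanishing~\cite[\S4.1]{bbd}, $H^m_c(\oZ^\theta,\IC)=0$ for $m\le0$. By induction on $|\theta|$,
the terms of~\eqref{leray} with $k\ge2$ have total degree at least $k\ge2$. The term
$E_2^{2,q}=\fa^q_\theta$ with $q\le-2$ has total degree at most $0$. So no nonzero differential enters or
leaves it, and it must vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}
A cocharacter $\xi\in\BZ^I$ of $T$ gives a coaction $\CA\to H^\bullet(\BG_m)\otimes\CA$. Write it as
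$u\mapsto1\otimes u+\zeta\otimes\partial_\xi u$, where $\zeta$ generates $H^1(\BG_m,\BZ)$. The operator
$\partial_\xi$ has degree $-1$. As $T$ acts on all our families, $\partial_\xi$ is a derivation and a coderivation.
So it preserves $\fa$ and commutes with the projection $\CA\simeq\Sym\fa\to\fa$.

Let $h$ be the cup product with $F^*\zeta$. The function $F$ has $\xi$-weight
$\chi_\xi(\theta)=\sum\xi_id_i\theta_i$. Since the coaction is multiplicative,
\[
\partial_\xi h+h\partial_\xi=\chi_\xi(\theta)\quad\text{on }\CA_\theta .
\]
Let $\bar h\colon\fa^{-1}\to\fa^0$ be $h$ followed by the projection. We know that $\CA^1=0$ and $\fa^{-2}=0$.
Hence $\bar h\partial_\xi=\chi_\xi(\theta)$ on $\fa^0_\theta$ and $\partial_\xi\bar h=\chi_\xi(\theta)$ on
$\fa^{-1}_\theta$. So $\bar h$ is invertible, and its inverse $\eps\colon\fn\to\fa^{-1}$ satisfies
$\partial_\xi=\chi_\xi(\theta)\eps$ on $\fn_\theta$ for every $\xi$. The Leibniz rule gives, for $v\in\fn_\beta$,
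\begin{equation}\label{cocycle}
\chi_\xi(\al_i+\beta)\,\eps[e_i,v]=\chi_\xi(\al_i)[\eps e_i,v]+\chi_\xi(\beta)[e_i,\eps v].
\end{equation}
If $\beta\notin\BN\al_i$, we choose $\xi$ with $\chi_\xi(\al_i)=0\ne\chi_\xi(\beta)$ and obtain
$\eps[e_i,v]=[e_i,\eps v]$. If $\beta\in\BN\al_i$, both sides of this equality vanish, because
$\al_i+\beta$ is not a root. So $\eps$ is an isomorphism of $\fn$-modules. Finally,
$[\fa^{-1},\fa^{-1}]\subset\fa^{-2}=0$. Thus $\fa=\fn[\eps]$, and the theorem follows from
Proposition~\ref{hopf} and Corollary~\ref{top}.\qed

\subsection{Proof of Theorem~\ref{total}}
We show that~\eqref{leray} degenerates at $E_3$, and that $d_2$ is the Chevalley-Eilenberg differential.

All our varieties and morphisms are defined over $\BQ$, so we may use $\ell$-adic coefficients. For an open
subgroup of the Galois group, $\CA^0_\theta$ is a sum of copies of $\BQ_\ell(-|\theta|)$. Applying $\partial_\xi$
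and multiplying, we see that $E_2^{2k,q}$ is a sum of copies of $\BQ_\ell(-|\theta|-k-q)$.
Hence $d_r=0$ for $r>2$.

The description~\eqref{leray} also holds for configurations in an open disc. Take two disjoint discs in $\BA^1$.
Extension by zero maps the tensor product of their spectral sequences to~\eqref{leray}, and on $E_2$ this is the
product of $\Sym\fa$. So $d_2$ is a derivation of $\Lambda(\fa^{-1})\otimes\Sym\fn$. It is determined by maps
$\fa^{-1}\to\Lambda^2\fa^{-1}$ and $\fn\to\fa^{-1}\otimes\fn$. The equation $d_2^2=0$ says that the graded dual
$\fl$ of $\fa^{-1}$ is a Lie algebra acting on $\fn$, and that $E_2$ is its cochain complex with coefficients in
$\Sym\fn$.

Let $\varphi_i\in\fl$ be dual to the generator of $\fa^{-1}_{\al_i}=H^1_c(\BG_m)$, and let $u\in\fn_{\theta+\al_i}$,
$\theta\ne0$. Then $\varphi_iu$ is the component of $d_2u$ in $\fa^{-1}_{\al_i}\otimes\fn_\theta$. It can be
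computed on the plane $\{\theta x_1+\al_ix_2\}$ or, dividing by translations, on the line $L$ of~\S\ref{relations}.
There $u$ is a section of $\CK^0$ supported at $0$. Up to a universal sign,
$d_2u\in H^2_c(L,\CK^{-1})=H^2_c(L\setminus0,\CK^{-1})$ is the image of $u$ under the connecting map
\[
H^0_c(\ofZ^{\theta+\al_i},\IC)\to H^1_c(\pi^{-1}(L\setminus0),\IC).
\]
To evaluate $\varphi_iu$ on $[C]$, we represent $u$ with constant coefficients and pair its image with the
Borel-Moore class $\eta^*\zeta\cap[C\times\BG_m^2]$. The boundary of this class is $\dv\eta$. So $\varphi_i$ acts as
$\pm\sff_i$. The invariant form identifies $\fn^*$ with $\fn_-$. By Proposition~\ref{degzero}, after a change of
sign $\varphi_i$ acts on $\fn^*$ as $\ad f_i$.

The derivations $\partial_\xi$ anticommute with $d_2$, so their transposes $\chi_\xi\eps^*\colon\fl\to\fn_-$ are
$1$-cocycles. Arguing as with~\eqref{cocycle}, we find that the bijection $\eps^*$ intertwines $\ad\varphi_i$ with
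$\ad f_i$. Write $\eps^*\varphi_i=s_if_i$. Skew symmetry of $[\varphi_i,\varphi_j]$ gives $s_i=s_j$ if $c_{ij}\ne0$.
Rescaling $\eps^*$ on each indecomposable block of the matrix, we may assume $s_i=1$. Then $\eps^*$ takes iterated
brackets of the $\varphi_i$ to the same brackets of the $f_i$. So the $\varphi_i$ generate $\fl$, the map $\eps^*$ is an
isomorphism of Lie algebras, and $\fn$ is the coadjoint module. The term
$\Lambda^p(\fa^{-1})\otimes\Sym^q\fn$ has total degree $p+2q$, and the theorem follows.\qed

\section{Reductive groups and quivers}\label{six}

\subsection{Comparison with Schieder's construction}\label{groups}
Let $(c_{ij})$ be the Cartan matrix of $\fg^\vee$. The open zastava of $G$ is smooth, affine, and flat over
$\BA^\theta$. Let $q_i(z),p_i(z)$ be the two highest Pl\"ucker coordinates of a based map in the $i$-th fundamental
representation. Let $w_a$, $a\in J_i$, be the roots of $q_i$, and put $y_a=p_i(w_a)$.
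By~\cite[Theorem~1.6(3),(4)]{bdf}, in these coordinates the factorization is ours up to a twist, and the Cartan
involution is $\iota$. For $|\theta|\le2$ the coordinate ring is $R_\theta$, by the presentations
in~\cite[\S5]{bdf} and~\cite[\S3(i)]{nw}. By normality and flatness, regularity of a function can be tested off a
subset of codimension two in $\BA^\theta$. So factorization shows that the coordinate ring is $R_\theta$ for all $\theta$.

Schieder's product is defined by a smooth family $_0Y^{\theta,\on{princ}}\to\BA^1$, see~\cite[\S\S2.5, 2.6]{fkm}.
It equals $\oZ^\theta\times\BG_m$ over $t\ne0$, and $\bigsqcup\oZ^\beta\times\oZ^\gamma$ over $t=0$. Its two $G$-bundles
give two maps to the zastava space, which for $t\ne0$ are $y$ and $\iota(y/t)$. On $\oZ^\beta\times\oZ^\gamma$ each map
keeps one factor and adds the divisor of the other as a defect. That is, it multiplies $q_i$ and $p_i$ by the same monic
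polynomial. It follows that the functions $y'$ of~\eqref{primed} restrict, up to signs, to the coordinates of
$\oZ^\beta\times\oZ^\gamma$. By normality, the elements of $\CR_{\beta,\gamma}$ are regular near this component. By $(*)$,
the family agrees with $Y_{\beta,\gamma}$ near it. So the two products coincide, and Theorem~\ref{main} gives the first
assertion of Theorem~\ref{reductive}.

\subsection{Integral form}
We finish the proof of Theorem~\ref{reductive}. We may assume that $G$ is adjoint, so that $T$ is its maximal torus,
and that $d_i=d_{\al_i}$. We use the strata of~\cite{kam}.
Choose a minimal gallery $B=B_0,\dots,B_m=B_-$ of Borel subgroups containing $T$. Let $\beta_k$ be the positive coroot
of the $k$-th wall, and let $U_k$ be the root subgroup contained in $B_k$ but not in $B_{k-1}$. Let $S^k_\mu$ be the
semiinfinite orbit of $z^\mu$ for $B_k$. Projection to the Levi subgroup of rank one gives a
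$U_k((z))$-equivariant map
\[
\on{pr}_k\colon S^k_\mu\to U_k((z))\,z^\mu\simeq\BC((z))/\BC[[z]]=\BA^\infty .
\]
The intersection $S^k_\mu\cap S^{k-1}_{\mu+n\beta_k}$ is the preimage of the set $V_n$ of tails with a pole of order
exactly $n$. So $S_\theta\cap T_0$ is the union of strata $X_0$ indexed by the partitions $\theta=\sum n_k\beta_k$, where
\[
X_k=\bigcap_{l\ge k}S^l_{\mu_l},\qquad\mu_l=\sum_{j>l}n_j\beta_j .
\]
By the closure relations among semiinfinite orbits, these strata are the successive differences of a filtration by
closed subsets.

The group $U_k((z))$ preserves $X_k$, so $\on{pr}_k\colon X_k\to\BA^\infty$ is a trivial fibration. Hence
$X_{k-1}\times\BA^\infty\simeq V_{n_k}\times X_k$, and $X_0\times\BA^\infty\simeq\prod V_{n_k}\times T_0$ as reduced
ind-schemes. As $T_0$ is an increasing union of affine spaces, $X_0$ is a retract of a smooth variety, and is homotopy
equivalent to $\prod V_{n_k}$. So $X_0$ is smooth and connected. By Poincar\'e duality, $H^\bullet_c(X_0)$ has dimension
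$2^{\#\{k:\,n_k>0\}}$ over any field. These numbers add up to
$\dim U(\fn^\vee[\eps])_\theta=\dim H_c^\bullet(S_\theta\cap T_0,\BC)$. Therefore the integral cohomology
$\CA_\BZ$ has no torsion. Also each stratum has dimension $|\theta|$, because there are $\dim\CA^0_\theta$ of them.

By~\cite[\S4.6]{fkm}, the monomials $e_{\beta_m}^{(n_m)}\cdots e_{\beta_1}^{(n_1)}$ in divided powers form a basis of
$\CA^0_\BZ$. Fix $\al=\beta_k$, and let $C\subset S^k_0$ be the stratum of the partition of $\al$ with one part.
Take any partition of $\al$ whose stratum meets $\overline C$, or whose monomial is nonzero on $[C]$. In either case
$z^{\mu_k}\in\overline C$; for the monomial, use the first map to zastava in~\S\ref{groups}.
Now $\overline C\subset\overline{S^k_0}$, and $\mu_k$ is a sum of $B_k$-positive coroots. So $\mu_k=0$.
Since $-\al$ is simple for $B_k$, the partition has one part. We conclude that $C$ is closed in $S_\al\cap T_0$, and that
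$e_\al$ restricts to a generator of $H^{2|\al|}_c(C,\BZ)$.

Choose $\xi$ pairing to $1$ with the root of $G$ that corresponds to $\al$. Then $\chi_\xi(\al)=d_\al$, so
$d_\al\eps e_\al=\partial_\xi e_\al$ is integral. Its restriction to $C$ is Poincar\'e dual to an orbit of the circle
$\xi(S^1)$. The homotopy equivalence $\on{pr}_k\colon C\to V_1=\BG_m$ maps this orbit with degree $\pm1$.
So both $e_\al$ and $d_\al\eps e_\al$ are nonzero in $\CA_\BZ$ modulo every prime.

The lattice $\CA'$ of Theorem~\ref{reductive} is thus a subcoalgebra of $\CA_\BZ$, of finite index in each degree.
It is a tensor product of divided power and exterior coalgebras. Modulo a prime, its primitive elements are spanned by
the $e_\al$ and $d_\al\eps e_\al$, which have distinct degrees and nonzero images. A map of connected graded coalgebras
that is injective on primitive elements is injective. So $\CA'\to\CA_\BZ$ is injective modulo every prime, and
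$\CA'=\CA_\BZ$.\qed

\subsection{Coulomb branches}\label{quivers}
For a quiver with $a_{ij}$ arrows from $i$ to $j$, put $c_{ij}=2\delta_{ij}-a_{ij}-a_{ji}$ and $d_i=1$.
Let $M_\beta(\phi)=b_{1_P,\phi}$, where $P$ consists of the first $\beta_i$ elements of each $J_i$.
By~\eqref{cones}, these elements and $F^{-1}$ generate $R_\theta$. Put
$u_a=\pm y_a\prod_{j\ne i}\prod_{b\in J_j}(w_a-w_b)^{-a_{ij}}$ for $a\in J_i$. In the coordinates $(w,u)$, the
$M_\beta(\phi)$ are, up to signs, the dressed minuscule monopole operators of~\cite[\S6]{bfn1}. Together with $F^{-1}$
these generate the Coulomb branch algebra~\cite{bfn1,we,mw}. So $\oZ^\theta$ is the Coulomb branch.

Let $R_{[0,n]}\subset R_\theta$ consist of the elements whose exponents lie in $[0,n]^J$. The spaces used
in~\cite[\S5.4]{fkm} are $Z^\theta=\Spec\bigcup_nR_{[0,n]}$ and $\overline Z{}^\theta=\on{Proj}\bigoplus_nR_{[0,n]}$;
see~\cite[Remark~3.7]{bfn2} and~\cite{do}. They are flat over $\BA^\theta$ and factorize, for the same reasons as
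$\oZ^\theta$. The count in Lemma~\ref{charts} shows that $\ofZ^\theta=\{F\ne0\}$ is dense in the central fiber
$\fZ^\theta$ of $Z^\theta$. So the coalgebra of~\cite[\S5.4]{fkm} is $\CA^0$.

The $M_\beta(\phi)$ are homogeneous coordinates on $\overline Z{}^\theta$. Subtracting leading terms, we see that
$M_\beta M_{\beta'}$ is a sum of products $M_{\beta_1}M_{\beta_2}$ with $\beta_1\ge\beta,\beta'$. Likewise
$M_\beta(\phi)^2-M_\beta(\phi^2)M_\beta(1)$ is a sum of such products with $\beta_1>\beta$. Hence the central fiber
$\overline\fZ{}^\theta$ is the disjoint union of the loci
\[
\{M_\beta(1)\ne0,\ M_{\beta'}=0\text{ for }\beta'\not\le\beta\},\qquad\beta\le\theta .
\]
The kernel of the substitution $y_b=0$, $b\notin P$, is generated by the $M_{\beta'}$ with $\beta'\not\le\beta$,
by Proposition~\ref{basis} and~\eqref{cones} (compare~\cite{mw}). This substitution identifies the locus with
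$\iota\fZ^\beta$, which contracts to a point as $y\to\infty$. So the diagonal $\BG_m\subset T$ has one fixed point
for each $\beta$. Its repellent is $\iota\fZ^\beta$, and by symmetry its attractor is $\fZ^{\theta-\beta}$.

By~\eqref{cones}, the map $(y,t)\mapsto(y,y/t,t)$ is a closed embedding of $Y^\theta$ into
$Z^\theta\times\iota Z^\theta\times\BA^1$. It therefore identifies the central fiber of $Y_{\beta,\gamma}$, up to
nilpotents, with an open subset of the Drinfeld-Gaitsgory interpolation~\cite{dg} of $\overline\fZ{}^\theta$.
At $t=0$ this subset is dense in the product of the repellent and the attractor. So the product of~\cite[\S5.4]{fkm} is
$\bm$, and Theorem~\ref{main} gives the following.

\begin{cor}
The conjecture of~\cite[\S5.4]{fkm} holds. It extends to quivers with loops, with the Borcherds algebra in place of
the Kac-Moody algebra.
\end{cor}

\subsection{Two examples}\label{examples}
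Let $I=\{1,2,3\}$, let $c_{ij}<0$ for all $i\ne j$, and take $\theta=\al_1+\al_2+\al_3$. Then
$R_\theta=\bigoplus_\la\BC[w]r_\la y^\la$. So $\ofZ^\theta$ is a union of tori, with one $k$-dimensional torus for each
$k$-dimensional face of the arrangement of the three planes $c_{ij}\la_i=c_{ji}\la_j$ in $\mathbb R^3$.

If the matrix is symmetrizable, the planes share a line. The virtual point count of $\ofZ^\theta$ is
\[
6(q-1)^3+6(q-1)^2+(q-1)=6q^3-12q^2+7q-1 .
\]
Hence $\dim H^\bullet_c(\ofZ^\theta,\BC)\ge26$, while $\dim U(\fn[\eps])_\theta=24$. So $\IC$ cannot be replaced by the
constant sheaf in Theorem~\ref{main}, already in type $A_2^{(1)}$.

Definition~\ref{ring} also makes sense if the matrix is not symmetrizable. The planes are then independent, and
$\ofZ^\theta$ has $8$ components. An algebra generated by $e_1,e_2,e_3$ has dimension at most $6$ in degree $\theta$.
So for these varieties symmetrizability is needed even for the top cohomology.

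\end{document}
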